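\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\bt}{\beta_{\mathrm t}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\title{A limit theorem for the partition function and the zeros\\ of the spherical $p$-spin glass at complex temperatures}
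\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a functional limit theorem for the partition function of the spherical pure $p$-spin glass, $p\ge3$, in the glassy phase of the complex temperature plane. After an explicit conformal change of the temperature and an explicit normalization, the partition function converges to the random zeta function $\sum_jY_j\pi_j^{-s}$, continued to $\Re s>1/2$. The Poisson points $\pi_j$ come from the extremal critical values of the Hamiltonian and the lognormal marks $Y_j$ from the Hessians at these points. In particular, the Fisher zeros in the glassy phase converge, without any rescaling, to a non-trivial point process. We also find the microscopic limit of the partition function along the boundary with the high-temperature phase and at the critical point.
\end{abstract}

\section{Introduction}

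In the theory of Yang and Lee \cite{YL} and Fisher \cite{Fi}, a phase transition occurs where complex zeros of the partition function reach the real axis. For disordered systems the zeros are random, and one would like to know their law. This has been achieved for the \emph{Random Energy Model} (REM). Derrida \cite{De} found its three phases at complex temperatures. Kabluchko and Klimovsky \cite{KK} proved limit theorems in each of them, and later treated the hierarchical version of the model \cite{KKG}. In the \emph{glassy phase}, the partition function of the REM converges to the zeta function of a Poisson process.

For branching Brownian motion (BBM), limit theorems in the glassy phase are due to Madaule, Rhodes and Vargas \cite{MRV} and to Hartung and Klimovsky \cite{HK15}; the other phases are treated in \cite{HK18}. Again the limit is a Dirichlet series over the extremal process. These works rely on independence or on a tree structure, which allows one to truncate the energies and compute moments.

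Random energy models are meant to describe mean-field spin glasses, where no such structure is given in advance. Obuchi and Takahashi \cite{OT} studied the spherical pure $p$-spin glass by the replica method. They predicted three phases, as in the REM, and a vanishing density of zeros in the glassy one. The rigorous results on zeros of this model that we know of concern high temperatures: Bencs, Huang, Lee, Liu and Regts \cite{BHLLR} showed that the disc in which the second moment method applies is free of zeros. At real and very low temperatures, Subag \cite{Su17b} proved that the Gibbs measure lives near the extremal critical points and that the centred logarithm of the partition function is tight.

In this article, we prove the analogue of the glassy-phase limit theorems of \cite{KK,HK15} for the spherical pure $p$-spin glass, for every $p\geq3$. The difficulty is cancellation. At a non-real temperature, the partition function is exponentially smaller than the integral of the modulus of its integrand, and we need it up to a factor $1+o(1)$. We reach this precision by combining Cauchy's formula in the temperature with the Wiener chaos expansion in the disorder.

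\subsection{The spherical pure $p$-spin model}

Fix $p\ge3$. Let $\mu_N$ be the uniform probability measure on the unit sphere $S^{N-1}\subset\mathbb R^N$, and let $J_{i_1\dots i_p}$ be independent standard Gaussian variables. Define
\[
H_N(\sigma):=\sqrt N\sum_{i_1,\dots,i_p=1}^NJ_{i_1\dots i_p}\sigma_{i_1}\cdots\sigma_{i_p},\qquad
Z_N(\beta):=\int e^{\beta H_N}\dd\mu_N,\quad\beta\in\C .
\]
Then $\E H_N(\sigma)H_N(\sigma')=N\langle\sigma,\sigma'\rangle^p$ and $\E Z_N(\beta)=e^{N\beta^2/2}$. We put $M_N:=Z_N/\E Z_N$. Since $-H_N$ has the law of $H_N$, we only consider $\Re\beta>0$.

Let $a$ be the unique solution in $(0,1)$ of
\begin{equation}\label{eq:a}
\psi(a):=(1-a)(1+(p-1)a)+pa\log a=0 .
\end{equation}
We use the constants
\[
b:=\frac p2-1,\quad r:=(p-1)a,\quad z:=\sqrt{\frac ap},\quad\zeta_c:=\frac{1-a}a,\quad E_*:=\frac{1+r}{pz},\quad c_*:=E_*-pz=z\zeta_c .
\]
One has $r<1$, which is equivalent to $b<\zeta_c/2$, and $E_*$ is the ground state energy found in \cite{ABC}; see Appendix~\ref{sec:app}. Let $\iota:=2$ for even $p$ and $\iota:=1$ for odd $p$, and set
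\[
\kappa_N:=\frac1{\iota c_*}\sqrt{\frac a{\pi(1-r)N}},\qquad m_N:=NE_*+\frac{\log\kappa_N}{c_*}.
\]

List the critical points of $H_N$ as $\sigma_1,\sigma_2,\dots$ in decreasing order of $H_N$. For even $p$, keep one point of each antipodal pair. Let $\mathrm{Cap}_j(\delta):=\{\sigma:\langle\sigma,\sigma_j\rangle\ge1-\delta\}$, together with its antipode if $p$ is even. We rely on two known results.

\begin{itemize}
\item[(a)] (Subag and Zeitouni \cite{SZ}, building on \cite{Su17a}.) The sequence $\max H_N-m_N$ is tight. The process $\sum_j\delta_{H_N(\sigma_j)-m_N}$ converges in law to a Poisson process with exponential intensity, and its counts in bounded intervals have bounded second moments. For every $L$, the largest value of $|\langle\sigma_i,\sigma_j\rangle|$ over $i\ne j$ with $H_N(\sigma_i),H_N(\sigma_j)\ge m_N-L$ tends to $0$ in probability.
\item[(b)] (Subag \cite[Theorem 1]{Su17b}, in a weakened form.) Let $\delta>0$. For every sufficiently large real $\beta$ and every $\epsilon>0$,
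\[
\lim_{k\to\infty}\liminf_{N\to\infty}\PP\Big\{\int_{\bigcup_{j\le k}\mathrm{Cap}_j(\delta)}e^{\beta H_N}\dd\mu_N\ge(1-\epsilon)Z_N(\beta)\Big\}=1 .
\]
\end{itemize}
The centring in \cite{SZ} differs from $m_N$ by a constant, which does not affect (a).

\subsection{A conformal change of the temperature}

For $\Re\zeta>0$, define with principal branches
\begin{equation}\label{eq:defs}
\beta(\zeta):=z\,\zeta^{-b}(1+\zeta)^{1+b},\qquad
G(\zeta):=\frac{(1+ab)\zeta-a\zeta^2/2}p-\frac12\log(1+\zeta),\qquad F:=\frac{\beta^2}2+G .
\end{equation}
The map $\zeta\mapsto\beta(\zeta)$ is conformal on $\{\Re\zeta>b\}$; see Section~\ref{sec:geometry}. The critical inverse temperature is $\beta_c:=\beta(\zeta_c)$. For real $\zeta>\zeta_c$, the number $q=\zeta/(1+\zeta)$ is the overlap within a pure state, and $F(\zeta)$ is the known free energy at $\beta(\zeta)$ \cite{CS,KPV,Ta,Su21}. Put
\begin{align*}
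\cG&:=\{\Re\zeta>\zeta_c/2\}\cap\big(\{|\beta(\zeta)|>\beta_c\}\cup\{\Re G(\zeta)>0\}\big),\\
\cC&:=\{\Re\zeta>\zeta_c/2,\ |\beta(\zeta)|<\beta_c,\ \Re G(\zeta)=0\}.
\end{align*}
The \emph{glassy phase} is the domain $\beta(\cG)$. It is separated from the high-temperature phase by the two conjugate arcs $\beta(\cC)$. These run from $\beta_c$ to two triple points, whose modulus we denote by $\bt$. For $p=3$, one finds $\sqrt2\bt=1.3988\dots$ and $\sqrt2\beta_c=1.7063\dots$, in agreement with \cite{OT}, where the Hamiltonian has half our variance.

\subsection{Main results}

Let $\pi_1<\pi_2<\dots$ be a Poisson process of unit rate on $(0,\infty)$. Let $Y_j$ be independent marks with
\[
\log Y_j\sim\mathcal N(-\upsilon/2,\upsilon),\qquad\upsilon:=-\tfrac12\log(1-r),
\]
so that $\E Y_j=1$. Define
\[
\cZ(s):=\frac1{s-1}+\lim_{T\to\infty}\Big(\sum_{\pi_j\le T}Y_j\pi_j^{-s}-\int_1^Tt^{-s}\dd t\Big),\qquad\Re s>\tfrac12 .
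\]
The increments of the bracket for $T\ge1$ form a martingale which is bounded in $L^2$, locally uniformly in $s$. So $\cZ$ is a.s.\ meromorphic, its only pole is $s=1$, and $\cZ(s)=\sum_jY_j\pi_j^{-s}$ for $\Re s>1$. The normalization of the partition function is
\[
\Lambda_N(\zeta):=\iota\sqrt{\frac{1-r}2}\;\frac{1+\zeta}{\sqrt{\zeta-b}}\;\kappa_N^{\zeta/\zeta_c}\,e^{NF(\zeta)} .
\]
Spaces of holomorphic functions carry the topology of locally uniform convergence.

\begin{theorem}[Partition function in the glassy phase]\label{thm:main}
For every $p\ge3$, the random holomorphic function
\[
\cX_N(\zeta):=Z_N(\beta(\zeta))/\Lambda_N(\zeta),\qquad\zeta\in\cG,
\]
converges in law to $\cZ(\zeta/\zeta_c)$ as $N\to\infty$. Jointly with this, $e^{-c_*(H_N(\sigma_j)-m_N)}$ converges to $\pi_j$ for every $j$.
\end{theorem}

\begin{corollary}[Zeros in the glassy phase]\label{cor:zeros}
The point process of the zeros of $Z_N$ in $\beta(\cG)$ converges in law to the image under $\beta(\cdot)$ of the zeros of $\cZ(\cdot/\zeta_c)$ in $\cG$. The limit charges every non-empty open subset of $\beta(\cG)$ with positive probability.
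\end{corollary}

Thus a compact part of the glassy phase contains a tight number of zeros, but it is not free of zeros. The next two results describe the zeros that produce the phase transition.

\begin{theorem}[Boundary with the high-temperature phase]\label{thm:curve}
Let $\zeta_0\in\cC$. Let $\omega_N$ be the logarithm of $\Lambda_N(\zeta_0)e^{-N\beta(\zeta_0)^2/2}$ with imaginary part in $[0,2\pi)$. Then, in law as entire functions of $t$,
\[
M_N\Big(\beta\Big(\zeta_0+\frac{t-\omega_N}{NG'(\zeta_0)}\Big)\Big)\longrightarrow1+e^t\cZ(\zeta_0/\zeta_c).
\]
In the variable $t$, the zeros therefore converge to a randomly shifted copy of $2\pi i\mathbb Z$.
\end{theorem}

\begin{theorem}[Critical point]\label{thm:crit}
Let $\Phi$ be the standard normal distribution function, extended to $\C$, and let $\vartheta:=a\sqrt{(\zeta_c-b)/p}$. Then $M_N(\beta(\zeta_c+t/\sqrt N))\to\Phi(-\vartheta t)$ in probability, locally uniformly in $t\in\C$.
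\end{theorem}

\begin{remark}
For every $\zeta\in\cG$, Theorem~\ref{thm:main} gives
\[
\log|Z_N(\beta(\zeta))|=N\Re F(\zeta)-\frac{\Re\zeta}{2\zeta_c}\log N+O_{\PP}(1).
\]
At real $\beta>\beta_c$, the limit of $\cX_N$ is a positive stable variable of index $\zeta_c/\zeta$. With $Y_j\equiv1$, the function $\cZ$ is the limit found for the REM in \cite{KK}. The marks play the role that the clusters of the extremal process play for BBM in \cite{HK15}.
\end{remark}

\begin{remark}
The curve $\Re\zeta=\zeta_c/2$ corresponds to the line $\Re s=1/2$, where the variance of $\cZ$ diverges. According to \cite{OT}, beyond it lies a third phase with a positive density of zeros. We prove nothing about that phase or about its boundary.
\end{remark}

\noindent\textbf{Organization of the paper.} Section~\ref{sec:conv} deduces Theorem~\ref{thm:main}, Corollary~\ref{cor:zeros} and Theorem~\ref{thm:curve} from three propositions. The first is tightness in the complex domain. It is the main new step and is proved in Section~\ref{sec:tight}, together with Theorem~\ref{thm:crit}. The other two identify the limit at large real $\beta$ and are proved in Section~\ref{sec:real}. They adapt computations from \cite{Su17a,SZ,Su17b}; lognormal fluctuations of the weight of a single state already appear in \cite{Su17b}.

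\section{Convergence of the partition function}\label{sec:conv}

\begin{proposition}\label{prop:tight}
\textup{(i)} The set $\cG$ is open and connected, and $(\cX_N)$ is tight in the space of holomorphic functions on $\cG$.

\textup{(ii)} Each $\zeta_0\in\cC$ is the centre of a disc $U$ on which there are random holomorphic functions $S_N$, tending to $1$ uniformly in probability, such that $(Z_N(\beta)-S_Ne^{N\beta^2/2})/\Lambda_N$ is tight on $U$. Here $\beta=\beta(\zeta)$.
\end{proposition}

For a critical point $\sigma$, let $W(\sigma):=-\nabla^2H_N(\sigma)/N$, where $\nabla^2$ is the Riemannian Hessian. Put
\[
\pi(\sigma):=e^{-c_*(H_N(\sigma)-m_N)},\qquad
Y(\sigma):=\frac{\exp\big(Nr/4+pz(H_N(\sigma)-NE_*)/2\big)}{\sqrt{(1-r)\,|\det(zW(\sigma))|}} .
\]

\begin{proposition}\label{prop:marks}
For every $k$, the vector $(\pi(\sigma_j),Y(\sigma_j))_{j\le k}$ converges in law to $(\pi_j,Y_j)_{j\le k}$.
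\end{proposition}

\begin{proposition}\label{prop:cap}
There is $\delta_0\in(0,1/4)$ such that, for every sufficiently large real $\zeta$ and every $j$,
\[
\frac1{\Lambda_N(\zeta)}\int_{\mathrm{Cap}_j(\delta_0)}e^{\beta(\zeta)H_N}\dd\mu_N-Y(\sigma_j)\pi(\sigma_j)^{-\zeta/\zeta_c}\longrightarrow0\quad\text{in probability.}
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:tight} and \ref{prop:marks}, the pair formed by $\cX_N$ and $(\pi(\sigma_j),Y(\sigma_j))_{j\ge1}$ is tight. Let $(\cX,(\pi_j,Y_j)_j)$ be a subsequential limit, and fix a large real $\zeta$. By (a), the first $k$ caps are disjoint with probability tending to one. By Proposition~\ref{prop:cap}, their contribution to $\cX_N(\zeta)$ converges, jointly with the pair, to $\sum_{j\le k}Y_j\pi_j^{-\zeta/\zeta_c}$. Letting $k\to\infty$ and using (b), we get $\cX(\zeta)=\cZ(\zeta/\zeta_c)$ a.s. This holds simultaneously for all large rational $\zeta$. Since $\cG$ is connected and does not contain $\zeta_c$, the identity holds on all of $\cG$.
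\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zeros}]
Conditioning on everything except $Y_1$ shows that $\cZ(s)\ne0$ a.s.\ for each fixed $s$. As $\Lambda_N$ has no zeros, the convergence follows from Hurwitz's theorem.

Let $s_0$ be non-real with $\Re s_0>1/2$. If $|\Im s_0|\log(\pi_2/\pi_1)=\pi$ and $Y_2/Y_1=(\pi_2/\pi_1)^{\Re s_0}$, then the first two terms of $\cZ$ cancel at $s_0$. With positive probability, these relations nearly hold, $Y_1$ is of order one, and $\pi_1,\pi_2$ are so small that the two terms dominate the rest of $\cZ$ on a given small circle around $s_0$. Rouch\'e's theorem then gives a zero inside the circle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Let $\cX_N^*$ be the tight sequence in Proposition~\ref{prop:tight}(ii), and shrink $U$ so that $\zeta_c\notin U$. The set $U\cap\{\Re G>0\}$ is a non-empty open subset of $\cG$. On it, $e^{N\beta^2/2}/\Lambda_N\to0$, so $\cX_N^*-\cX_N\to0$. By Theorem~\ref{thm:main} and the identity theorem, $\cX_N^*$ converges in law to $\cZ(\cdot/\zeta_c)$ on $U$. Now
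\[
M_N(\beta)=S_N+\Lambda_Ne^{-N\beta^2/2}\cX_N^* .
\]
We have $\omega_N=O(\log N)$, and $G'(\zeta_0)\ne0$ by \eqref{eq:der} below. By Taylor's formula, $\Lambda_Ne^{-N\beta^2/2}$ tends to $e^t$ at the points in question, locally uniformly in $t$.
\end{proof}

\section{Proof of Proposition~\ref{prop:tight}}\label{sec:tight}

\noindent\textbf{Outline of the proof.} An upper bound on $\max H_N$ makes the normalized partition function grow at most polynomially in $\{\Re\zeta\ge\zeta_c/2\}$. It is therefore the Cauchy integral of its values on the line
\[
\Gamma:=\{\Re\zeta=\zeta_c/2\}.
\]
This formula is linear in $Z_N$ and no longer involves the maximum, so we can expand it in Wiener chaos. Each chaos is a random constant times an explicit function of $\zeta$. We move the contour separately for each chaos, to a curve on which it is not too large, and sum the results using orthogonality.

Throughout, $u$ and $v$ are the real and imaginary parts of $\zeta$ or $w$, and $c,C$ are positive constants that do not depend on $N$.

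\subsection{Level curves}\label{sec:geometry}

Direct differentiation, and \eqref{eq:a} for the last identity, give
\begin{equation}\label{eq:der}
\lambda:=\frac{\beta'}\beta=\frac{\zeta-b}{\zeta(1+\zeta)},\qquad
\frac1\lambda=\zeta+1+b+\frac{b(1+b)}{\zeta-b},\qquad
G'=-\frac ap\lambda\,\zeta(\zeta-\zeta_c),\qquad G(\zeta_c)=0 .
\end{equation}
In particular, $G<0$ on $(b,\zeta_c)$. On $\{\Re\zeta>b\}$ we have $\Re(1/\lambda)>1$, hence $\Re\lambda>0$. So $\log\beta$ is injective there, $|\beta|$ increases with $u$, and $\arg\beta$ increases with $v$. For $v>0$, this and \eqref{eq:defs} give $0<\arg\beta<\arg\zeta$. Thus $\beta(\cdot)$ is injective and $\Re\beta>0$.

Let $y_0:=a\zeta_c^2/4$ and
\[
\varrho(y):=\big(y^{-b}(1+y)^{1+b}/p\big)^{1/2},\qquad\frac{\varrho'(y)}{\varrho(y)}=\frac{y-b}{2y(1+y)} .
\]
For $w\in\Gamma$ put $y:=a|w|^2=y_0+av^2$. Then $a|1+w|^2=1+y$, and \eqref{eq:a} yields
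\begin{equation}\label{eq:onGamma}
|\beta(w)|=\varrho(y),\qquad2\Re G(w)=g(y):=\frac yp-\frac12\log(1+y).
\end{equation}
Set $y_*:=\max(y_0,b)$ and $\rho_*:=\varrho(y_*)=\min_\Gamma|\beta|$. The function $g$ is convex, has its minimum at $b$, and is negative at $y_0$. So its positive zero $y_{\mathrm t}$ exceeds $y_*$. We define $\bt:=\varrho(y_{\mathrm t})$. In Appendix~\ref{sec:app} we check that
\begin{equation}\label{eq:num}
\beta(b)<\rho_*,\qquad\varrho(y_0)<\bt .
\end{equation}
For $\rho\ge\rho_*$, let $y(\rho)\ge y_*$ solve $\varrho(y)=\rho$, and let $v_\rho:=\sqrt{(y(\rho)-y_0)/a}$.

\begin{lemma}\label{lem:curves}
For $\rho\ge\rho_*$ there is a curve $\gamma(\rho)=\{U(v)+iv:v\in\mathbb R\}$, with $U>b$ continuous and even, which coincides with $\Gamma$ for $|v|\ge v_\rho$ and on which $|\beta|=\rho$ for $|v|\le v_\rho$. We call the latter part the arc. Moreover:
\begin{itemize}
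\item[\textup{(i)}] On the arc, $U(v)-\zeta_c/2$ has the sign of $\rho-\varrho(y_0+av^2)$.
\item[\textup{(ii)}] As $|v|$ increases along the arc, $\Re G$ increases strictly where the arc is to the right of $\Gamma$, and decreases where it is to the left.
\item[\textup{(iii)}] A point to the right of $\Gamma$ is to the left of $\gamma(\rho)$ if and only if $|\beta|<\rho$ there.
\item[\textup{(iv)}] For $\rho\in[\rho_*,\beta_c]$, the functions $U$ are uniformly bounded, uniformly Lipschitz, and at least $b+c$.
\end{itemize}
\end{lemma}

\begin{proof}
The derivative of $|\beta(b+iv)|$ with respect to $v^2$ has the sign of $v^2-b(1+b)$. So the maximum of this function over $|v|\le v_\rho$ is attained at $0$ or at $v_\rho$. The first value is less than $\rho$ by \eqref{eq:num}. The second is less than $|\beta(\zeta_c/2+iv_\rho)|=\rho$. As $|\beta|$ increases to infinity with $u$, there is a unique $U(v)>b$ with $|\beta(U(v)+iv)|=\rho$. The same monotonicity gives (i) and (iii).

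Parametrize the arc by $\theta=\arg\beta$. Then $\dd\zeta/\dd\theta=i/\lambda$, so that
\begin{equation}\label{eq:along}
\frac{\dd v}{\dd\theta}=\Re\frac1\lambda>1,\qquad\frac{\dd}{\dd\theta}\Re G=\frac ap\,v\,(2u-\zeta_c).
\end{equation}
This gives (ii), and (iv) follows by compactness.
\end{proof}

We can now describe $\cG$. A point $\zeta$ to the right of $\Gamma$ lies on the arc with $\rho=|\beta(\zeta)|$. Followed away from the real axis, the arc stays to the right of $\Gamma$ until its endpoint. Hence $2\Re G(\zeta)<g(y(\rho))$, and $\Re G(\zeta)<0$ if $\rho\le\bt$.

If $\rho>\varrho(y_0)$, the whole arc is to the right of $\Gamma$, and $\Re G$ increases along each half of it. For $\rho=\beta_c$ it starts from $0$, so $\beta_c>\bt$. For $\bt<\rho<\beta_c$ it changes sign exactly once on each half. It follows that $\cC$ consists of two conjugate arcs, that the open set $\cG$ is connected, and that
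\[
\cG\cup\cC\cup\{\zeta_c\}\subset\mathcal D:=\{\Re\zeta>\zeta_c/2,\ |\beta(\zeta)|>\bt\}.
\]

\subsection{One contour for each chaos}

With $\mathrm{He}_k$ the Hermite polynomials,
\[
M_N(\beta)=\sum_{k\ge0}X_k\beta^k,\qquad X_k:=\frac{N^{k/2}}{k!}\int\mathrm{He}_k\big(H_N/\sqrt N\big)\dd\mu_N .
\]
The $X_k$ are orthogonal, $X_0=1$, and $\E X_k^2=N^k\E[R^{pk}]/k!$, where $R$ is the scalar product of two independent uniform points of the sphere. The odd moments of $R$ vanish and $\E R^{2n}=\prod_{j<n}\frac{2j+1}{N+2j}$. Put $x_k:=pk/N$. By Stirling's formula, uniformly in $k$ and $\rho>0$,
\begin{equation}\label{eq:stirling}
\rho^{2k}\,\E X_k^2\le C(1+k)^{-1/2}(1+x_k)^{1/2}e^{N\ell(x_k,\rho)},
\end{equation}
where
\[
\ell(x,\rho):=\frac xp\log\frac{ep\rho^2}x+\frac x2\log x-\frac{1+x}2\log(1+x),\qquad\ell(0,\rho):=0 .
\]
Note that $\partial_x\ell=\frac2p\log(\rho/\varrho(x))$ and $\ell(x,\varrho(x))=g(x)$. The exponent that we need to control is
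\[
\Delta(x,w):=\ell(x,|\beta(w)|)-2\Re G(w).
\]
By \eqref{eq:onGamma}, for $w\in\Gamma$ it depends on $w$ only through $y$, and
\begin{equation}\label{eq:DeltaGamma}
\Delta\big|_{y=x}=0,\qquad\partial_y\Delta=\frac{(x-y)(y-b)}{py(1+y)} .
\end{equation}

For $0\le x\le y_0$, let $u_x\in[\zeta_c/2,\zeta_c]$ be the larger root of $au(\zeta_c-u)=x$, and let $D(x):=\Delta(x,u_x)$. Define
\[
\rho_x:=\begin{cases}\beta(u_x),&0\le x\le y_0,\\ \varrho(x),&y_0\le x\le y_*,\\ \rho_*,&x\ge y_*,\end{cases}
\qquad\gamma_x:=\gamma(\rho_x).
\]
The radius $\rho_x$ is continuous and non-increasing, with $\rho_0=\beta_c$. By \eqref{eq:num}, we can fix $\bar x\in(0,y_0)$ with $\rho_{\bar x}<\bt$.

\begin{lemma}\label{lem:Delta}
\begin{itemize}
\item[\textup{(i)}] $\Delta(x,w)\le0$ for $w\in\gamma_x$. The inequality is strict if $x>0$ and $\Re w>\zeta_c/2$.
\item[\textup{(ii)}] If $w\in\gamma_x\cup\Gamma$ and $x\ge C|1+w|^2$, then $\Delta(x,w)\le-x$.
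\item[\textup{(iii)}] For $x\le\bar x$ and $w\in\gamma_x$, we have $\Delta(x,w)\le D(x)-c\min(v^2,1)$ and $D(x)\le-cx$. Also, $D(x)/x\to-\infty$ as $x\downarrow0$.
\end{itemize}
\end{lemma}

\begin{proof}
On an arc, $\ell(x,|\beta|)$ is constant, so the variation of $\Delta$ is given by Lemma~\ref{lem:curves}(ii).

Let $x\ge y_*$. On the part of $\gamma_x$ in $\Gamma$ we have $y\ge y_*$, so $\Delta\le0$ by \eqref{eq:DeltaGamma}. The arc is either a point or lies to the left of $\Gamma$. So $\Delta$ is largest on it at the endpoints.

Let $y_0\le x<y_*$. The arc meets $\Gamma$ at $y=x$, where $\Delta=0$. It is to the left of $\Gamma$ for smaller $|v|$ and to the right for larger $|v|$. So $\Delta$ increases up to this point and then decreases strictly. Beyond the end of the arc, it keeps decreasing by \eqref{eq:DeltaGamma}.

Let $x<y_0$. The arc is to the right of $\Gamma$, and $\Delta$ decreases strictly in $|v|$ along all of $\gamma_x$. For $x\le\bar x$, the quantity $2u_x-\zeta_c$ is bounded below. So \eqref{eq:along} gives the first bound in (iii).

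It remains to study $D$. We have $D(0)=D(y_0)=0$. Write $u=u_x$ and $u'=\zeta_c-u$. Then $x=auu'$ and $1+x=a(1+u)(1+u')$, whence $\varrho(x)^2=\beta(u)\beta(u')$. By \eqref{eq:der}, $u$ is a stationary point of $\Delta(x,\cdot)$ on the real axis. Therefore
\[
D'(x)=\frac2p\log\frac{\beta(u)}{\varrho(x)}=\frac1p\log\frac{\beta(u)}{\beta(u')} .
\]
This tends to $-\infty$ as $x\downarrow0$ and to $0$ as $x\uparrow y_0$. The variable $u'$ increases with $x$, and
\[
\frac{\dd}{\dd u'}\log\frac{\beta(u)}{\beta(u')}=-\lambda(u)-\lambda(u')=\frac{ab\zeta_c}x-\frac{a(1+b)(2+\zeta_c)}{1+x}
\]
changes sign at most once, from positive to negative. So $D'$ is first negative and then positive, and $D<0$ on $(0,y_0)$. This proves (i) and (iii).

Part (ii) follows from $\ell(x,\rho)\le\frac xp\log(ep\rho^2/x)$, $|\beta(w)|\le C|1+w|$ and $|G(w)|\le C|1+w|^2$.
\end{proof}

\subsection{Cauchy's formula}

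Fix $L>0$ and let $\cA:=\{\max H_N\le m_N+L\}$. From now on, constants may depend on $L$. Define
\[
f_k(w):=\beta(w)^ke^{-NG(w)}\kappa_N^{-w/\zeta_c}e^{-zLw},\qquad f(w):=\sum_kX_kf_k(w)=M_N(\beta(w))f_0(w).
\]
Then $f/\cX_N$ is a deterministic holomorphic function without zeros, and it does not depend on $N$. By \eqref{eq:stirling},
\begin{equation}\label{eq:fk}
\|X_k\|_2|f_k(w)|\le C(1+k)^{-1/4}(1+x_k)^{1/4}N^{u/(2\zeta_c)}e^{N\Delta(x_k,w)/2},\qquad w\in\gamma_{x_k}\cup\Gamma .
\end{equation}

Uniformly on $\{\Re w\ge\zeta_c/2\}$, we have $\beta(w)=zw+O(1)$ and $F(w)=zE_*w-\frac12\log(1+w)+O(1)$. On $\cA$, we have $|Z_N(\beta)|\le e^{(m_N+L)\Re\beta}$ for $\Re\beta\geq0$. Since $\kappa_N^{w/\zeta_c}=e^{zw(m_N-NE_*)}$, it follows that
\[
|f(w)|\le C_N|1+w|^{N/2}\qquad\text{on }\cA,\quad\Re w\ge\zeta_c/2 .
\]
On $\Gamma$, the function $\Delta$ is bounded above by \eqref{eq:DeltaGamma}. So \eqref{eq:fk} and Lemma~\ref{lem:Delta}(ii) give $\sum_k\|X_k\|_2|f_k(w)|\le C_N|1+w|^3$ there. Let
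\[
\mathcal K(\zeta,w):=\Big(\frac{1+\zeta}{1+w}\Big)^{10}\frac1{\zeta-w},
\]
and orient all contours upwards. Apply Cauchy's formula to $f(w)(1+\epsilon w)^{-N}$ and let $\epsilon\downarrow0$, using dominated convergence on $\Gamma$. Almost surely on $\cA$, we obtain for $\Re\zeta>\zeta_c/2$
\[
f(\zeta)=\sum_kX_kT_k(\zeta),\qquad T_k(\zeta):=\frac1{2\pi i}\int_\Gamma f_k(w)\mathcal K(\zeta,w)\dd w .
\]
We move the contour in $T_k$ to $\gamma_{x_k}$. By Lemma~\ref{lem:curves}(iii), for almost every $\zeta$,
\[
T_k(\zeta)=f_k(\zeta)\one_{\{|\beta(\zeta)|<\rho_{x_k}\}}+I_k(\zeta),\qquad I_k(\zeta):=\frac1{2\pi i}\int_{\gamma_{x_k}}f_k(w)\mathcal K(\zeta,w)\dd w .
\]
Hence, on $\cA$,
\begin{equation}\label{eq:decomp}
f=Sf_0+\sum_{x_k\le\bar x}X_kI_k+\sum_{x_k>\bar x}X_kI_k,\qquad S(\zeta):=\sum_{k:\ \rho_{x_k}>|\beta(\zeta)|}X_k\beta(\zeta)^k .
\end{equation}
Fix a compact set $K\subset\mathcal D$. We estimate the three terms for $\zeta\in K$.

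\medskip\noindent\textbf{The residues.} Since $\rho_{\bar x}<\bt$, only indices with $x_k\le\bar x$ occur in $S$. For these, $\ell(x,\rho_x)=D(x)+2G(u_x)\le D(x)$. Therefore
\begin{equation}\label{eq:res}
\|X_k\|_2\,\rho_{x_k}^k\le Ce^{ND(x_k)/2},\qquad\epsilon_N:=\sum_{k\ge1,\ x_k\le\bar x}e^{ND(x_k)/2}\longrightarrow0 .
\end{equation}
The limit follows from Lemma~\ref{lem:Delta}(iii) by dominated convergence. In particular,
\begin{equation}\label{eq:S}
\E\big|S(\zeta)-\one_{\{|\beta(\zeta)|<\beta_c\}}\big|\le C\epsilon_N,\qquad S(\zeta)=0\ \text{ if }|\beta(\zeta)|\ge\beta_c .
\end{equation}

\medskip\noindent\textbf{Low degrees.} Let $x_k\le\bar x$. On $\gamma_{x_k}$ we have $u\le\zeta_c+C\min(|v|,1)$. By Lemma~\ref{lem:Delta}(iii),
\[
N^{u/(2\zeta_c)}e^{N\Delta/2}\le CN^{1/2}e^{ND(x_k)/2}e^{-cN\min(v^2,1)} .
\]
Integrating \eqref{eq:fk}, we get
\begin{equation}\label{eq:low}
\|X_k\|_2\int_{\gamma_{x_k}}\frac{|f_k(w)|}{|1+w|^{10}}|\dd w|\le Ce^{ND(x_k)/2}.
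\end{equation}
The area integral of $|\zeta-w|^{-1}$ over $\zeta\in K$ is bounded uniformly in $w$. So the second term of \eqref{eq:decomp} is bounded in $L^1(\PP\otimes\dd^2\zeta)$ on $K$.

\medskip\noindent\textbf{High degrees.} Let $x=x_k>\bar x$. The contour lies in $\{u\le\zeta_c/2\}\cup\{|\beta|\le\rho_{\bar x}\}$, so its distance from $K$ is bounded below. We claim that
\begin{equation}\label{eq:envelope}
\|X_k\|_2|f_k(w)|\le C(1+x)^{-2}|1+w|^6,\qquad w\in\gamma_x .
\end{equation}
If $u\le\zeta_c/2$, this follows from \eqref{eq:fk} and Lemma~\ref{lem:Delta}(i),(ii), since $k\ge cN$. The pairs $(x,w)$ with $\bar x\le x\le y_*$, $w$ on the arc of $\gamma_x$ and $u\ge\zeta_c/2$ form a compact subanalytic set, which contains all remaining cases. On this set, $\Delta\le0$, and $\Delta$ vanishes only where $u=\zeta_c/2$. By the \L ojasiewicz inequality \cite[Theorem 6.4]{BM}, $\Delta\le-c(u-\zeta_c/2)^j$ for some $j\ge2$. So $N^{u/(2\zeta_c)}e^{N\Delta/2}\le CN^{1/4}$, which proves the claim.

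To gain a factor $N^{-1/2}$, we integrate by parts. Write $f_k(w)\mathcal K(\zeta,w)=e^{N\phi(w)}h(w)$ with $\phi:=\frac xp\log\beta-G$. On the contour, $|h'|\le C|h|\log N$. By \eqref{eq:der},
\[
\phi'(w)=\frac ap\lambda(w)(w-w_+)(w-w_-),
\]
where $w_\pm$ are the roots of $aw(\zeta_c-w)=x$. They satisfy $|w_+-w_-|=2\sqrt{|x-y_0|/a}$. Put $d:=\min_\pm|v-\Im w_\pm|$ and $\eta:=\min(1,|x-y_0|^{1/2})$. By Lemma~\ref{lem:curves}(iv), on $\gamma_x$,
\[
|\phi'|\ge\frac{c\,d\eta}{|1+w|},\qquad\Big|\frac{\phi''}{\phi'}\Big|\le C\Big(1+\frac1d\Big).
\]
Let $\delta:=(N\eta)^{-1/2}$. Apart from at most one exceptional $k$, we have $|x-y_0|\ge p/(2N)$, and then $N^{-1/2}\le\delta\le CN^{-1/4}$. On $\{d\le\delta\}$ we use \eqref{eq:envelope} directly. On $\{d>\delta\}$ we write $e^{N\phi}=(e^{N\phi})'/(N\phi')$, integrate by parts, and then use \eqref{eq:envelope}. This gives
\[
\|X_k\|_2|I_k(\zeta)|\le\frac C{(1+x)^2}\Big(\delta+\frac1{N\eta\delta}+\frac1{N\eta}\int_{d>\delta}\Big(\frac1{d^2}+\frac{\log N}d\Big)\frac{\dd v}{(1+|v|)^3}\Big)\le\frac{C\delta}{(1+x)^2}.
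\]
For the exceptional $k$, \eqref{eq:envelope} gives the bound $C$. By orthogonality, uniformly in $\zeta\in K$,
\begin{equation}\label{eq:high}
\E\Big|\sum_{x_k>\bar x}X_kI_k(\zeta)\Big|^2\le C+\frac CN\sum_k\frac{(1+x_k)^{-4}}{\min(1,|x_k-y_0|^{1/2})}\le C,
\end{equation}
where the exceptional index is omitted from the middle sum.

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
The three estimates show that, for every compact $K\subset\mathcal D$,
\begin{equation}\label{eq:key}
\E\Big[\one_\cA\int_K|f-Sf_0|\dd^2\zeta\Big]\le C .
\end{equation}
By (a), $\limsup_N\PP(\cA^c)\to0$ as $L\to\infty$. For holomorphic functions, local $L^1$ bounds imply local uniform bounds.

(i) If $K\subset\cG$, then $\Re G\ge c$ on $K\cap\{|\beta|\le\beta_c\}$. By \eqref{eq:S}, $\E|Sf_0|$ is exponentially small on $K$. So \eqref{eq:key} and Montel's theorem give the tightness of $\cX_N$.

(ii) Let $\bar\rho:=|\beta(\zeta_0)|\in(\bt,\beta_c)$ and $S_N(\zeta):=\sum_{k:\,\rho_{x_k}>\bar\rho}X_k\beta(\zeta)^k$. Let $U$ be the disc of small radius $\epsilon$ around $\zeta_0$. On $U$, the sums $S$ and $S_N$ differ only in terms with $|\rho_{x_k}-\bar\rho|\le C\epsilon$. For these terms, $c\le x_k\le\bar x$. By \eqref{eq:res}, each of them has $L^2$ norm at most $Ce^{(C\epsilon-c)N}$, uniformly on $U$. Also, $|f_0|\le e^{C\epsilon N}$ on $U$ for large $N$, because $\Re G(\zeta_0)=0$. If $\epsilon$ is small, then $\E|(S-S_N)f_0|$ is exponentially small, and $\E\sup_U|S_N-1|\to0$ by \eqref{eq:res}. So \eqref{eq:key} holds on $U$ for the holomorphic function $f-S_Nf_0$.
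\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $\zeta=\zeta_c+t/\sqrt N$ with $t$ in a compact set. We have $G(\zeta_c)=G'(\zeta_c)=0$ and $G''(\zeta_c)=-\vartheta^2$. So $|f_0(\zeta)|$ is of order $\sqrt N$. The area integral of $|\zeta-w|^{-1}$ with respect to $t$ is at most $C\sqrt N$.

Divide \eqref{eq:decomp} by $f_0$. By \eqref{eq:S}, \eqref{eq:low} and \eqref{eq:high}, the function $\one_\cA(M_N-T_0/f_0)$ tends to zero in $L^1(\PP\otimes\dd^2t)$. By \eqref{eq:low} with $k=0$, the deterministic holomorphic function $T_0/f_0$ is bounded in $L^1(\dd^2t)$. For real $t>0$ we have $T_0=I_0$, and Laplace's method on $\gamma_0$ gives
\[
\frac{T_0(\zeta)}{f_0(\zeta)}\longrightarrow\frac1{2\pi}\int_{\mathbb R}e^{-\vartheta^2(t^2+y^2)/2}\frac{\dd y}{t-iy}=\Phi(-\vartheta t).
\]
Vitali's theorem extends this to all $t\in\C$. Finally, let $L\to\infty$.
\end{proof}

\section{Proofs of Propositions~\ref{prop:marks} and \ref{prop:cap}}\label{sec:real}

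Throughout this section, $h=NE$ ranges over a bounded interval around $m_N$, so that $E-E_*=O(\log N/N)$. Let $\PP_h$ be the law of $H_N$ given $H_N(\mathbf n)=h$ and $\nabla H_N(\mathbf n)=0$, where $\mathbf n$ is a fixed point of the sphere. Write $\sigma=\sqrt{1-t}\,\mathbf n+\xi$ with $\xi\perp\mathbf n$ and $t=|\xi|^2$. Sorting the monomials of $H_N$ by their degree in $\xi$ shows that, under $\PP_h$,
\begin{equation}\label{eq:expand}
H_N(\sigma)=NE(1-t)^{p/2}+\tfrac N2(1-t)^b\langle\xi,A\xi\rangle+\widetilde H(\xi).
\end{equation}
Here $A$ is a GOE matrix of size $N-1$ with off-diagonal variance $p(p-1)/N$, and $W=W(\mathbf n)=pE-A$. The field $\widetilde H$ is independent of $A$, centred and Gaussian, with
\begin{equation}\label{eq:cov}
\E\widetilde H(\xi)\widetilde H(\xi')=N\sum_{j=3}^p\binom pj\big((1-t)(1-t')\big)^{(p-j)/2}\langle\xi,\xi'\rangle^j .
\end{equation}

We use standard facts about a GOE matrix $A$ of this variance and of size $N-k$, with $k\geq1$ fixed. Note that $pE_*=1/z+p(p-1)z$ and $p(p-1)z^2=r<1$. With probability tending to one, the spectrum of $pE-A$ lies in a fixed interval $[c,C]\subset(0,\infty)$. Moreover,
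\begin{equation}\label{eq:goe}
\tr(pE-A)^{-1}=Nz+O_\PP(\log N),\qquad\tfrac1N\tr(pE-A)^{-2}\to\frac{z^2}{1-r},
\end{equation}
and, by the central limit theorem for linear statistics \cite{BY},
\begin{equation}\label{eq:clt}
\log\det\big(z(pE-A)\big)-Nr/2-pzN(E-E_*)\Longrightarrow\mathcal N(-\upsilon,4\upsilon).
\end{equation}
Thus $\log Y(\mathbf n)\Rightarrow\mathcal N(3\upsilon/2,\upsilon)$ under $\PP_h$.

Let $\log_c(y):=\log\max(|y|,c)$. Then $\log|\det W|\le\tr\log_cW$, with equality with probability tending to one. The right-hand side is a Lipschitz function of standard Gaussian variables, with a bounded Lipschitz constant. By Gaussian concentration, $Y(\mathbf n)^{-2}$ is bounded in $L^2(\PP_h)$.

Let $\mathcal E$ be a property of the pair $(\sigma,H_N)$ that is invariant under rotations. By the Kac--Rice formula \cite{AW}, the mean number of critical points with property $\mathcal E$ has the following density in $h$:
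\begin{equation}\label{eq:KR}
\begin{split}
&|S^{N-1}|\,\frac{N^{N-1}}{(2\pi Np)^{(N-1)/2}}\,\frac{e^{-h^2/(2N)}}{\sqrt{2\pi N}}\,\E_h\big[|\det W|\one_{\mathcal E}\big]\\
&\qquad=(1+o(1))\,\iota c_*e^{-c_*(h-m_N)}\,\E_h\big[e^\upsilon Y^{-2}\one_{\mathcal E}\big].
\end{split}
\end{equation}
For the equality, we used the definitions of $Y$ and $\kappa_N$, the asymptotics
\begin{equation}\label{eq:area}
|S^{N-1}|\sim\sqrt2\,e^{N/2}(2\pi/N)^{(N-1)/2},
\end{equation}
and the identity $1+r-\log a=E_*^2$, which is \eqref{eq:a}. The weight $e^\upsilon Y^{-2}$ turns the law $\mathcal N(3\upsilon/2,\upsilon)$ of $\log Y$ into $\mathcal N(-\upsilon/2,\upsilon)$. So the mean measure of
\[
\Xi_N:=\sum_j\delta_{(\pi(\sigma_j),Y(\sigma_j))}
\]
converges to the intensity $\mathfrak m$ of $\sum_j\delta_{(\pi_j,Y_j)}$, and no marks escape to $0$ or $\infty$.

\begin{proof}[Proof of Proposition~\ref{prop:marks}]
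Fix $k$ and non-negative functions $\varphi_1,\dots,\varphi_k\in C_c((0,\infty)^2)$. We first show that, for small $\epsilon>0$,
\begin{equation}\label{eq:kpoint}
\E\sum\prod_{i=1}^k\varphi_i\big(\pi(\sigma_{j_i}),Y(\sigma_{j_i})\big)\longrightarrow\prod_{i=1}^k\mathfrak m(\varphi_i),
\end{equation}
where the sum is over the $k$-tuples whose pairwise scalar products are at most $\epsilon$ in modulus.

We apply the Kac--Rice formula at $k$ points $\tau_1,\dots,\tau_k$. Let $Q$ be their Gram matrix, $V$ their span, and $\varepsilon:=\max_{i\neq j}|Q_{ij}|\le\epsilon$. The parts of $H_N$ of degree $0$, $1$ and $2$ in the coordinates of $V^\perp$ are independent.

The components of the $k$ gradients in $V^\perp$ have covariance $Np\,(Q_{ij}^{p-1})\otimes I_{N-k}$. The values $H_N(\tau_i)$ and the tangential derivatives in $V$ form a Gaussian vector of bounded dimension. Between different points, the correlations are $O(\varepsilon^p)$ for two values, $O(\varepsilon^{p-1})$ for a value and a derivative, and $O(\varepsilon^{p-2})$ for two derivatives. Hence the joint density of values and gradients at $((h_i),0)$ equals the product of the one-point densities times
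\[
(1+O(\varepsilon))\exp(O(N\varepsilon^3)).
\]
For independent uniform points, $\sqrt N\varepsilon$ has uniformly sub-Gaussian tails. So, for small $\epsilon$, this factor tends to $1$ in $L^1$ on $\{\varepsilon\le\epsilon\}$. As in \eqref{eq:KR}, the determinants contribute deterministic factors times $Y(\tau_i)^{-2}$, which is bounded on the support of $\varphi_i$. To prove \eqref{eq:kpoint}, it remains to show that, as $N\to\infty$ and $\varepsilon\to0$, the $Y(\tau_i)$ are conditionally asymptotically independent with the one-point limit law.

The block of $W(\tau_i)$ on $V^\perp$ is $ph_i/N-A_i$. The $A_i$ are GOE matrices with correlations $Q_{ij}^{p-2}$, and they are independent of the conditioning and of the other blocks. The remaining entries of $W(\tau_i)$ have vanishing correlations with the values at the other points, and its off-diagonal block has vanishing correlations with the gradients. So, conditionally, the corner block of size $k-1$ tends to $pE_*I$. The off-diagonal block is centred Gaussian with covariance $\frac{p(p-1)}N(I+o(1))\otimes I_{N-k}$. By \eqref{eq:goe}, the Schur complement tends to $(pE_*-p(p-1)z)I=z^{-1}I$. Thus
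\[
\det(zW(\tau_i))=(1+o_\PP(1))\det\big(z(ph_i/N-A_i)\big).
\]
We can couple the $A_i$ with independent GOE matrices $A_i'$ so that the correlation of $A_i$ and $A_i'$ tends to one. By the Gaussian Poincar\'e inequality, replacing $A_i$ with $A_i'$ changes $\tr\log_c(ph_i/N-A_i)$ by $o(1)$ in $L^2$. Together with \eqref{eq:clt}, this proves \eqref{eq:kpoint}.

Let $\Xi$ be a subsequential limit of $\Xi_N$. By (a), the restriction on the scalar products in \eqref{eq:kpoint} is void with probability tending to one. By Fatou's lemma, the $k$-th factorial moment measure of $\Xi$ is at most $\mathfrak m^{\otimes k}$. By (a) and \eqref{eq:KR}, the first coordinates of $\Xi$ form a Poisson process of unit rate; the bounded second moments identify the rate. So the two measures have the same projection onto the first coordinates, and they are equal. Hence $\Xi$ is Poisson with intensity $\mathfrak m$. The tightness of $\max H_N-m_N$ gives the convergence of the first $k$ points.
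\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cap}]
By (a), \eqref{eq:KR} and the $L^2$ bound on $Y^{-2}$, it suffices to work under $\PP_h$. We show that the integral $Z'$ of $e^{\beta H_N}$ over $\{\langle\sigma,\mathbf n\rangle\ge1-\delta_0\}$ satisfies, uniformly in $h$,
\begin{equation}\label{eq:goal}
Z'=(1+o_\PP(1))\,\iota^{-1}\Lambda_N(\zeta)\,Y(\mathbf n)\,\pi(\mathbf n)^{-\zeta/\zeta_c}.
\end{equation}
Here $\beta=\beta(\zeta)$ is large, and the constants $c,C$ below do not depend on it.

Put $\omega:=\langle\xi,W\xi\rangle$. With probability tending to one, $ct\le\omega\le Ct$ and $|\widetilde H|\le CNt^{3/2}$ for all $\xi$, because each homogeneous part of $\widetilde H$ has a maximum of order $N$ on the sphere. By \eqref{eq:expand}, $H_N/N-E=-\omega/2+O(t^{3/2})$. If $\delta_0$ is small, this lies between $-Ct$ and $-ct$ on the cap. Comparing Gaussian integrals, we find $C_0\geq2z$, independent of $\beta$, such that the region $t>C_0/\beta$ contributes an exponentially small fraction of $Z'$. So we may replace $Z'$ with the integral $Z''$ over $t\le C_0/\beta$.

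\smallskip\noindent\emph{First moment given $A$.} Let
\[
q:=\frac\zeta{1+\zeta},\qquad t_0:=1-q,\qquad\nu:=\beta q^b=z(1+\zeta),\qquad\omega_0:=\frac1\nu .
\]
Let $\chi(t):=\sum_{j\ge3}\binom pjt^j(1-t)^{p-j}$, so that $\chi'(t)=p(p-1)b\,t^2(1-t)^{p-3}$, and define
\[
\Theta(t,\omega):=\beta E(1-t)^{p/2}+\frac\beta2(1-t)^b(pEt-\omega)+\frac{\beta^2}2\chi(t)+\frac{\nu\omega}2 .
\]
Write $\langle\cdot\rangle_0$ for the average over a centred Gaussian vector $\xi$ with covariance $(N\nu W)^{-1}$. Then
\begin{equation}\label{eq:first}
\E[Z''\mid A]=\frac{(2\pi/(N\nu))^{(N-1)/2}}{|S^{N-1}|\sqrt{\det W}}\,e^{N\Theta(t_0,\omega_0)}\langle\varpi\rangle_0,\qquad
\varpi:=\frac{e^{N(\Theta(t,\omega)-\Theta(t_0,\omega_0))}}{\sqrt{1-t}}\one_{\{t\le C_0/\beta\}} .
\end{equation}
By \eqref{eq:goe}, the vector $\sqrt N(t-t_0,\omega-\omega_0)$ is asymptotically centred Gaussian under $\langle\cdot\rangle_0$, with covariance $\Sigma$ given below. For $E=E_*$, a direct computation using $\nu t_0=z$ shows that $\nabla\Theta(t_0,\omega_0)=0$, and that the Hessian of $\Theta$ at this point is $\Theta''$:
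\[
\Sigma=\frac2{\nu^2}\begin{pmatrix}\frac{z^2}{1-r}&z\\ z&1\end{pmatrix},\qquad
\Theta''=\begin{pmatrix}-\frac{b(1-r)}{2t_0q}-\frac{b^2r}{2q^2}&\frac{\nu b}{2q}\\[2pt] \frac{\nu b}{2q}&0\end{pmatrix},\qquad
\det(I-\Sigma\Theta'')=1-\frac b\zeta .
\]
For the actual value of $E$, the gradient is $O(\log N/N)$.

On $\{t\le C_0/\beta\}$, the second derivatives of $\Theta$ are at most $C\beta$. On the same set, Bernstein's inequality shows that $\beta\sqrt N|(t-t_0,\omega-\omega_0)|$ has sub-Gaussian tails under $\langle\cdot\rangle_0$, with constants independent of $\beta$. So $\langle\varpi^4\rangle_0$ stays bounded if $\beta$ is large, and
\[
\langle\varpi\rangle_0\longrightarrow q^{-1/2}(1-b/\zeta)^{-1/2}=\sqrt{\frac{1+\zeta}{\zeta-b}} .
\]
Moreover,
\[
\Theta(t_0,\omega_0)=F(\zeta)+\tfrac12\log(1+\zeta)+\tfrac12+\tfrac r4+\big(z\zeta+\tfrac{pz}2\big)(E-E_*).
\]
Inserting these expressions and \eqref{eq:area} into \eqref{eq:first} gives \eqref{eq:goal} with $\E[Z''\mid A]$ in place of $Z'$.

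\smallskip\noindent\emph{Second moment given $A$.} Let $\xi,\xi'$ be independent under $\langle\cdot\rangle_0$, and let $\mathcal R$ be $\beta^2$ times the covariance \eqref{eq:cov}. Then
\[
\frac{\E[(Z'')^2\mid A]}{\E[Z''\mid A]^2}=\frac{\langle\varpi(\xi)\varpi(\xi')e^{\mathcal R}\rangle_0}{\langle\varpi\rangle_0^2}.
\]
On $\{t,t'\le C_0/\beta\}$, we have $|\mathcal R|\le C\beta^2N|\langle\xi,\xi'\rangle|^3\le C\beta N\langle\xi,\xi'\rangle^2$. Given such a $\xi$, the variable $\langle\xi,\xi'\rangle$ is centred Gaussian with variance at most $C/(N\beta^2)$. So $\mathcal R\to0$ in probability, and $e^{\mathcal R}$ has a bounded fourth moment on this set if $\beta$ is large. By H\"older's inequality, the ratio tends to $1$. Chebyshev's inequality now gives \eqref{eq:goal}.
\end{proof}

\appendix
\section{The constants}\label{sec:app}

The function $\psi$ in \eqref{eq:a} satisfies $\psi(0+)=1$ and $\psi(1)=\psi'(1)=0$. Its second derivative $p/a-2(p-1)$ changes sign once in $(0,1)$, from positive to negative. So $\psi$ has exactly one zero in $(0,1)$, and it is negative to the right of this zero.

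Let $p\ge6$. Then $(2p-2)\,\psi\big(\frac1{2p-2}\big)=\frac32(2p-3)-p\log(2p-2)<0$, so $a<1/(2p-2)$. This gives $r<1$. It also gives $(1-a)^2>1-2a>4ab$, that is, $y_0>b$. Hence $\beta(b)<\beta(\zeta_c/2)=\varrho(y_0)=\rho_*$. Since $y_{\mathrm t}>y_0>b$, we also have $\varrho(y_0)<\bt$. This proves \eqref{eq:num}.

For $p=3,4,5$, the inequality $r<1$ and \eqref{eq:num} can be read off from the following values, rounded to three decimals.
\[
\begin{array}{c|ccccccc}
p&a&y_0&b&\beta(b)^2&\rho_*^2&\varrho(y_0)^2&\bt^2\\\hline
3&0.355&0.293&0.5&0.799&0.866&0.905&0.978\\
4&0.195&0.828&1&0.782&1.000&1.009&1.228\\
5&0.129&1.472&1.5&0.746&1.076&1.076&1.406
\end{array}
\]

Finally, the energies above the threshold $2\sqrt{(p-1)/p}$ can be written as $E=(1+(p-1)a')/\sqrt{pa'}$ with $0<a'<1/(p-1)$. In this parametrization, the complexity of \cite{ABC} equals $-\psi(a')/(2pa')$. Its zero is therefore $E_*$.

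\end{document}
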